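# Linear Secret Key Generation in Cooperative Data Exchange: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade and Halford determined how many linear public transmissions a group of clients needs to agree on $\tau$ secret keys. The answer is $\varrho_\tau(H)-\tau$, where $\varrho_\tau(H)$ is the fewest edges in an inherently $\tau$-connected subhypergraph of the network. We give a short proof that uses only elementary linear algebra. It needs neither the omniscience theorem, the secrecy capacity theorem, submodular duality, nor the Nash-Williams–Tutte theorem, all of which enter the original argument. The tree-packing theorem instead follows as a by-product.

## I. Introduction

This paper concerns clients who hold overlapping sets of random messages and wish to derive secret keys by public broadcast. We give a new proof of the formula for the least number of linear broadcasts they need.

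Csiszár and Narayan [2] tied secret key (SK) generation to communication for omniscience, in which every client learns every message. The one-shot version of the omniscience problem is the coded cooperative data exchange (CCDE) problem of El Rouayheb *et al.* [3]. Its solution by an integer program, and the resulting secrecy capacity, appear in Courtade and Wesel [4].

In [1], Courtade and Halford characterized the cost of linear SK generation. They delete messages one at a time until the protocol achieves omniscience, and pass through "critical" families of messages. They then translate the integer program into a statement about spanning trees. Four outside results support this argument: the omniscience and secrecy capacity theorems of [4], a partition duality from submodular optimization, and the theorem of Nash-Williams [5] and Tutte [6].

The closest later work is by Chan *et al.* [7]. They extend the reduction to finite linear sources and show that keys may be taken linear, but they import the solution of the omniscience problem. That solution has been developed through submodular optimization [8], [9]. Li and Gastpar [10] instead construct a family of supports and apply Hall's theorem and a product of determinants. Explicit schemes for particular hypergraphs were recently given in [11].

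The partition inequality used below also governs generic sections of subspace arrangements, as in the theorem of Lovász [12] reproved by Raz and Wigderson [13]. In list decoding it is called weak partition connectivity and is handled through hypergraph orientations [14]. We use none of these results.

### Our Contributions

The theorem is that of [1]. Our contribution is its proof, a cycle of three implications that treats all $\tau$ at once:

$$\text{spanning trees}\ \Longrightarrow\ \text{partition inequality}\ \Longrightarrow\ \text{protocol}\ \Longrightarrow\ \text{spanning trees}.$$

The first implication is a count. For the second, we observe that the partition inequality survives a generic broadcast by *any* client with more than $\tau$ undisclosed dimensions. Thus no rate allocation, matching or flow has to be found. For the third, we select the required messages in one step and read the trees off a determinant. We have not found this argument in the literature. Several of its ingredients are known, and Remarks 1 and 2 credit them.

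Section II fixes the model, and Section III contains the entire proof. Section IV deduces the other forms of the characterization in [1] and its NP-hardness corollary. Section V concludes.

## II. System Model and Preliminaries

We write $[n]=\{1,\dots,n\}$, and $x(e)$ denotes coordinate $e$ of a vector $x$. Throughout, $\tau\ge1$ is an integer and the minimum of an empty set is $\infty$.

### A. System Model

The clients are $\mathcal V=[n]$, with $n\ge2$, and the messages are indexed by $\mathcal E=[m]$. The message vector $X$ is uniform on $\mathbb F^m$, where $\mathbb F$ is a finite field with $|\mathbb F|>n$, as in [1]. Client $j$ holds the coordinates in $\mathcal I_j\subseteq\mathcal E$, and every message has at least one holder. For $B\subseteq\mathcal V$, put $\mathcal I_B=\bigcup_{j\in B}\mathcal I_j$.

### B. Transmission Protocols for Secret Keys

In each of $t$ rounds, a prescribed client broadcasts an element of $\mathbb F$ computed from its messages and the earlier broadcasts. Let $\mathbf T(x)\in\mathbb F^t$ be the transcript when $X=x$. The protocol is *linear* if $\mathbf T(x)=Ax$ for some $A\in\mathbb F^{t\times m}$.

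The protocol *generates $\tau$ SKs* if there is a function $\kappa:\mathbb F^m\to\mathbb F^\tau$ such that:

1. for every $j$, the value $\kappa(x)$ is determined by $x|_{\mathcal I_j}$ and $\mathbf T(x)$;
2. $\kappa(X)$ is uniform on $\mathbb F^\tau$ and independent of $\mathbf T(X)$.

The function $\kappa$ need not be linear. Let $\mathsf S^{(\tau)}_{\mathrm L}(\{\mathcal I_j\})$ be the least $t$ for which a linear protocol generates $\tau$ SKs.

### C. Hypergraph Connectivity

Identifying each message with its set of holders gives a hypergraph $H=(\mathcal V,\mathcal E)$, possibly with repeated edges. An *induced multigraph* is obtained by replacing each $e\in\mathcal E$ with a connected simple graph $G_e$ on the holders of $e$, keeping parallel copies distinct. We call the edges of this multigraph *links*.

Following [1], $H$ is *inherently $\tau$-connected* if every induced multigraph contains $\tau$ link-disjoint spanning trees. Define

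$$\varrho_\tau(H)=\min\{|\mathcal E'| : \mathcal E'\subseteq\mathcal E,\ (\mathcal V,\mathcal E')\text{ is inherently $\tau$-connected}\}.$$

We will twice use the following fact.

**Fact.** *A finite vector space over a field with $q$ elements is not a union of $q$ or fewer proper subspaces.*

Indeed, in dimension $D\ge 1$ such a union has at most $1+q(q^{D-1}-1)<q^D$ elements.

## III. Generating $\tau$ Secret Keys

The main result is Theorem 11 of [1].

**Theorem 1.** *For every network and every $\tau\ge1$,*

$$\mathsf S^{(\tau)}_{\mathrm L}(\{\mathcal I_j\})=\varrho_\tau(H)-\tau .$$

*In particular, one side is infinite exactly when the other is.*

### A. Proof of Theorem 1: Achievability

**Lemma 1.** *If $H$ is inherently $\tau$-connected, then*

$$\sum_{B\in\mathscr P}\big(|\mathcal I_B|-\tau\big)\ \ge\ m-\tau\qquad\text{for every partition $\mathscr P$ of $\mathcal V$.}\tag{1}$$

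*Proof.* Let $r(e)$ be the number of parts that meet $e$. Take $G_e$ to be a path that visits these parts one after another. The number of links joining different parts is then $\sum_e(r(e)-1)=\sum_B|\mathcal I_B|-m$. Each of the $\tau$ spanning trees uses at least $|\mathscr P|-1$ of them. ∎

**Lemma 2.** *If (1) holds, there is a linear protocol with $m-\tau$ transmissions that lets every client recover $X$ and generates $\tau$ SKs.*

*Proof.* We choose the rows of $A$ over a larger field and then move them into $\mathbb F$.

*Step 1: Choosing the rows.* Let $\mathbb K$ be a finite extension of $\mathbb F$ with $|\mathbb K|\ge2^n$. Let $U_B\subseteq\mathbb K^m$ be the space of vectors supported on $\mathcal I_B$. With $R$ the span of the rows chosen so far, put

$$d(B)=\dim(U_B+R)-\dim R .$$

We maintain the inequality

$$\sum_{B\in\mathscr P}\big(d(B)-\tau\big)\ \ge\ d(\mathcal V)-\tau\qquad\text{for every partition }\mathscr P.\tag{2}$$

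Initially $R=0$, and (2) is (1). Also $d(\mathcal V)=m\ge\tau$, since a partition into two parts gives $2(m-\tau)\ge m-\tau$.

Suppose $d(\mathcal V)>\tau$. By (2) for the partition into singletons, some client $j$ has $d(j)>\tau$. Say that $B\subseteq\mathcal V$ *covers* $j$ if $U_j\subseteq U_B+R$. By the Fact, there is a vector $u\in U_j$ that lies outside $U_B+R$ for every $B$ not covering $j$. The empty set does not cover $j$, so $u\notin R$. Let client $j$ send the row $u$. The function $d$ becomes

$$d'(B)=\begin{cases}d(B)-1&\text{if $B$ covers $j$,}\\ d(B)&\text{otherwise.}\end{cases}$$

We check (2) for $d'$. If $B$ and $C$ both cover $j$, then the images of $U_B$ and $U_C$ modulo $R+\mathbb Ku$ both contain the image of $U_j$. That image has dimension $d(j)-1\ge\tau$, so

$$d'(B\cup C)-\tau\ \le\ \big(d'(B)-\tau\big)+\big(d'(C)-\tau\big).$$

Merging two parts that cover $j$ therefore cannot increase the left side of (2) for $d'$. So it suffices to consider partitions in which the part containing $j$ is the only one that covers $j$. For these, both sides of (2) have dropped by exactly one, and (2) is preserved.

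After $m-\tau$ rows we have $d(\mathcal V)=\tau$. For any client $i$, inequality (2) now gives $d(i)+d(\mathcal V\setminus\{i\})\ge2\tau$. Neither term exceeds $d(\mathcal V)=\tau$. Hence $d(i)=d(\mathcal V)$, that is,

$$U_i+R=\mathbb K^m\qquad\text{for every } i.\tag{3}$$

*Step 2: Returning to $\mathbb F$.* Take a row $u$, sent by client $j$, and let $R^-$ be the span of the other rows. By (3), each $U_i+R^-$ is either all of $\mathbb K^m$ or a hyperplane that misses $u$. Such a hyperplane misses one of the unit vectors spanning $U_j$, so it meets $U_j\cap\mathbb F^m$ in a proper $\mathbb F$-subspace. There are at most $n$ of these hyperplanes. By the Fact, some $u'\in U_j\cap\mathbb F^m$ avoids them all, and replacing $u$ by $u'$ preserves (3). Doing this for each row in turn gives a matrix $A$ over $\mathbb F$.

*Step 3: The key.* Rank does not change under field extension, so (3) says that every client can solve for $X$ from $AX$ and its own messages. Since $A$ has $m-\tau$ rows, some $\tau$ unit vectors are linearly independent modulo its row space. The corresponding $\tau$ messages are jointly uniform and independent of $AX$. They form the key. ∎

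Apply Lemmas 1 and 2 to a smallest inherently $\tau$-connected edge set, ignoring all other messages. This gives $\mathsf S^{(\tau)}_{\mathrm L}\le\varrho_\tau(H)-\tau$.

**Remark 1.** Sprintson *et al.* [15] let a client of maximum rank broadcast a random combination. The merging inequality is the standard one behind partition formulas (cf. [10], [12], [13]), and avoiding one hyperplane per receiver is familiar from network coding [16]. The point of Step 1 is that (2) itself can serve as the induction hypothesis. It is never necessary to find an optimal partition or to decide in advance how often each client speaks.

### B. Proof of Theorem 1: Converse

**Lemma 3.** *If a linear protocol with $t$ transmissions generates $\tau$ SKs, then $(\mathcal V,\mathcal E')$ is inherently $\tau$-connected for some $\mathcal E'\subseteq\mathcal E$ with $|\mathcal E'|\le t+\tau$.*

*Proof.* Let $A$ be the matrix of the protocol and $\kappa$ its key. Put

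$$W=\ker A,\qquad N_j=\{v\in W: v|_{\mathcal I_j}=0\},\qquad N=N_1+\dots+N_n .$$

*Step 1: Choosing the messages.* Adding a vector of $N_j$ to $x$ changes nothing that client $j$ sees, so it does not change $\kappa(x)$. Thus $\kappa$ is constant on cosets of $N$. The key is uniform given $AX=0$, so $\kappa$ takes $|\mathbb F|^\tau$ values on $W$. Therefore $\dim(W/N)\ge\tau$.

Gaussian elimination gives a basis of $W$ in which each vector is supported on the pivot columns of $A$ and one further column. Choose basis vectors $w_1,\dots,w_\tau$ that are independent modulo $N$, and let $\mathcal E'$ be the union of their supports. There are at most $t$ pivot columns, so $|\mathcal E'|\le t+\tau$.

*Step 2: A linear system.* Fix any multigraph induced by $(\mathcal V,\mathcal E')$. Introduce unknowns $z_{j,s}\in\mathbb F$ for $j\in[n-1]$ and $s\in[\tau]$, and set $z_{n,s}=0$. For each $e\in\mathcal E'$ and each link $ij$ of $G_e$, impose the equation

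$$\sum_{s=1}^\tau w_s(e)\,(z_{i,s}-z_{j,s})=0.\tag{4}$$

We claim that this system has only the zero solution.

Given a solution, put $y_j=\sum_s z_{j,s}w_s\in W$, so that $y_n=0$. For $e\in\mathcal E'$, equation (4) and the connectivity of $G_e$ show that $y_j(e)$ is the same for all holders $j$ of $e$. For $e\notin\mathcal E'$, every $y_j(e)$ is zero. Hence a single vector $x\in\mathbb F^m$ agrees with $y_j$ on $\mathcal I_j$ for every $j$.

On input $x$, every broadcast is zero. Indeed, if the earlier broadcasts were zero, then the current speaker $j$ sees exactly what it would see on input $y_j\in W$, and so it sends zero. Thus $x\in W$, and $x-y_j\in N_j$ for all $j$. Consequently

$$y_j=(x-y_n)-(x-y_j)\in N .$$

Since the $w_s$ are independent modulo $N$, all $z_{j,s}$ vanish. This proves the claim.

*Step 3: The trees.* By the claim, some $\tau(n-1)$ of the equations (4) have a nonzero determinant. Each of its rows is a sum of $\tau$ terms, one for each $s$. Expand the determinant by linearity in every row and pick a nonzero summand. This assigns one color $s\in[\tau]$ to each selected link in such a way that the system

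$$z_{i,s}=z_{j,s}\qquad\text{for each link $ij$ of color $s$, and each } s\in[\tau]$$

has only the zero solution.

If the links of some color $s$ failed to connect $\mathcal V$, we could set $z_{i,s}=1$ on a component not containing $n$ and set all other unknowns to zero. That would be a nonzero solution. So each of the $\tau$ disjoint color classes contains a spanning tree. ∎

Lemma 3 gives $\mathsf S^{(\tau)}_{\mathrm L}\ge\varrho_\tau(H)-\tau$, which completes the proof of Theorem 1. ∎

**Remark 2.** The invariance of the key under $N_j$ also underlies [1, Lemma 3], where it is used to delete one message at a time (see also [7]). Passing to $W/N$ replaces that induction. The system (4) is a $k$-frame matrix in the sense of White and Whiteley [17], and the expansion into trees comes from their work. The same matrix appears in list decoding as the reduced intersection matrix [14].

## IV. Other Forms of the Characterization

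Nothing in this section is needed for Theorem 1. Its purpose is to show that the statements which [1] derives from outside results are also recovered.

Let $\mathsf M^\star(\mathcal E)$ be the minimum of $\sum_j a_j$ over integers $a_1,\dots,a_n$ satisfying

$$\sum_{j\notin B}a_j\ \ge\ m-|\mathcal I_B|\qquad\text{for all }\emptyset\ne B\subsetneq\mathcal V.\tag{5}$$

For $\mathcal E'\subseteq\mathcal E$, define $\mathsf M^\star(\mathcal E')$ in the same way after deleting the other messages.

**Theorem 2.** *The following are equivalent:*

- *(a) $H$ is inherently $\tau$-connected;*
- *(b) inequality (1) holds;*
- *(c) some linear protocol generates $\tau$ SKs;*
- *(d) some protocol, linear or not, generates $\tau$ SKs;*
- *(e) $\mathsf M^\star(\mathcal E)\le m-\tau$.*

*Proof.* Adding edges preserves inherent $\tau$-connectivity, so Lemmas 1–3 give (a)⇒(b)⇒(c)⇒(a). Clearly (c)⇒(d).

For (d)⇒(b) we use the entropy argument of Csiszár and Narayan [2]. Write $\mathsf H$ for entropy to base $|\mathbb F|$ and $X_B$ for the messages held by $B$. Fix $\mathscr P$ and put

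$$\Delta(Y)=\sum_{B\in\mathscr P}\mathsf H(X_B\mid Y)-\mathsf H(X\mid Y)\ \ge\ 0 .$$

If $Z$ is a function of $(X_C,Y)$ for some part $C$, then

$$\Delta(Y)-\Delta(Y,Z)=\sum_{B\ne C}I(X_B;Z\mid Y).$$

So no broadcast increases $\Delta$, and conditioning on the key after the full transcript lowers it by $\tau(|\mathscr P|-1)$. Its initial value is $\sum_B|\mathcal I_B|-m$, and (1) follows.

For (b)⇒(e), let $a_j$ be the number of rows sent by $j$ in Lemma 2. For nonempty $B$, the unit vectors indexed by $\mathcal I_B$ and the rows sent from outside $B$ span $\mathbb F^m$. This gives (5).

For (e)⇒(b), sum (5) over the parts of a partition with $k\ge2$ parts. The result is $km-\sum_B|\mathcal I_B|\le(k-1)(m-\tau)$, which is (1). The case $k=1$ is trivial. ∎

When $H$ is a multigraph, the equivalence of (a) and (b) is the Nash-Williams–Tutte theorem [5], [6].

As in [1], call $\mathcal E'$ *$\tau$-critical* if $\mathsf M^\star(\mathcal E')=|\mathcal E'|-\tau$ and deleting any one message leaves $\mathsf M^\star$ unchanged.

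**Corollary 1** ([1, Theorems 5 and 7])**.** *If some protocol generates $\tau$ SKs, then a $\tau$-critical set exists, and any smallest one, $\mathcal E^\star$, satisfies*

$$\mathsf S^{(\tau)}_{\mathrm L}(\{\mathcal I_j\})=\mathsf M^\star(\mathcal E^\star)=|\mathcal E^\star|-\tau .$$

*Proof.* By Theorem 2, $\varrho_\tau(H)$ is finite and every $\tau$-critical set is inherently $\tau$-connected. Conversely, let $\mathcal E'$ be a smallest inherently $\tau$-connected set. It is nonempty, and for every $e\in\mathcal E'$,

$$|\mathcal E'|-\tau\ \le\ \mathsf M^\star(\mathcal E'\setminus\{e\})\ \le\ \mathsf M^\star(\mathcal E')\ \le\ |\mathcal E'|-\tau .$$

The outer inequalities come from Theorem 2. The middle one holds because deleting a message relaxes (5). So $\mathcal E'$ is $\tau$-critical and $|\mathcal E^\star|=\varrho_\tau(H)$. Now apply Theorem 1. ∎

**Corollary 2** ([1, Theorem 3])**.** *Computing $\mathsf S^{(1)}_{\mathrm L}$ is NP-hard.*

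*Proof.* We use the reduction of [1]. Given a Set Cover instance, create one client for each element and one extra client. For each set, create a message held by its elements and by the extra client. A collection of messages is inherently 1-connected exactly when it connects all clients, that is, when the corresponding sets form a cover. By Theorem 1, the minimum size of a cover is $\mathsf S^{(1)}_{\mathrm L}+1$. ∎

## V. Concluding Remarks

The Courtade–Halford formula rests on two facts of linear algebra. A generic broadcast preserves the partition inequality, and a linear protocol for $\tau$ keys forces a nonzero determinant whose expansion exhibits $\tau$ spanning trees.

The field size matters only in Step 2 of Lemma 2. The sender never contributes a hyperplane there, so $|\mathbb F|\ge n-1$ already suffices. Linearity of the transcript is essential in Lemma 3: a separate example in [1] shows that nonlinear protocols can save arbitrarily many transmissions. Our argument does not determine their optimal cost.
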